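\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remar}[prop]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\Kst}{\mathrm{K}^{\mathrm{st}}}
\newcommand{\Ktop}{\mathrm{K}^{\mathrm{top}}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Loc}{\mathrm{Loc}}
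\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rea}{\operatorname{Re}}
\DeclareMathOperator*{\colim}{colim}

\title[Nilpotent invariance via the nodal curve]{The nodal curve, nilpotent invariance of semi-topological K-theory and the lattice conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of A. Konovalov's theorem that semi-topological K-theory is invariant under nilpotent extensions of connective $\bbC$-dg-algebras, and deduce from it cases of the lattice conjecture. The proof uses algebraic K-groups only in degrees $\le 0$. A class in $\rK_{-1}$ of the nodal cubic forces every uniformly bounded below module over K-theory to have zero topological realization.
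\end{abstract}

\maketitle

\section{Introduction}

The de Rham cohomology of a smooth complex variety contains a lattice, which comes from the topology of its complex points. A $\bbC$-dg-category $T$ has an analogue of de Rham cohomology, the periodic cyclic homology $\HP(T/\bbC)$, but it has no space of points. L. Katzarkov, M. Kontsevich and T. Pantev \cite{KKP} nevertheless predicted a natural rational structure on $\HP(T/\bbC)$ for smooth proper $T$. A. Blanc \cite{Bla} constructed a candidate, the topological K-theory $\Ktop(T)$, together with a Chern character
\[
\Ch_T:\Ktop(T)\otimes\bbC\longrightarrow \HP(T/\bbC).
\]
We say that the lattice conjecture holds for $T$ if this map is an equivalence. The subject of this paper is the following theorem of A. Konovalov (Theorem 1.1, \cite{Kon}).

\begin{theo}\label{main}
The class $LC$ of dg-categories for which the lattice conjecture holds is closed under Morita-equivalences and retracts, and if it contains two terms of an exact triple, it contains the third. It contains:

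a) $\Perf(B)$, for a connective proper dg-algebra $B$;

b) $\Perf(B)$, for a connective dg-algebra $B$ such that $\rH_0B$ is a nilpotent extension of a commutative $\bbC$-algebra of finite type;

c) $\Loc(M,\bbC)$, for a connected locally contractible space $M$ whose fundamental group satisfies the rational Farrell-Jones and Burghelea conjectures, in the form (FJ) and (B) of \S\ref{groups};

d) $\Perf(\fX)$, for a derived $\bbC$-scheme $\fX$ whose classical part is separated and of finite type.
\end{theo}

In \cite{Kon}, part c) is applied to eight classes of groups. We recover seven of them in Theorem~\ref{locsys}. For the remaining class, systolic groups, the argument of \cite{Kon} quotes the Farrell-Jones conjecture as known. We have not found this case in the literature and do not prove it, so for systolic groups we keep (FJ) as a hypothesis.

The difficult step in Theorem~\ref{main} concerns the semi-topological K-theory $\Kst$, from which $\Ktop$ is obtained by inverting the Bott element (Theorem 1.2, \cite{Kon}).

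\begin{theo}\label{nil}
For every nilpotent extension $B\to A$ of connective $\bbC$-dg-algebras, the map $\Kst(B)\to\Kst(A)$ is an equivalence of spectra.
\end{theo}

The earlier proofs known to us all need a description of higher relative K-theory. Konovalov uses the Dundas-Goodwillie-McCarthy theorem and then computes the realizations of cyclic homology theories. K. Aoki (Section 3, \cite{Aok}) uses Goodwillie's comparison of relative K-theory with relative cyclic homology. The shortest route in the literature goes through homotopy K-theory. One can compute $\Kst$ from $\KH$ (Lemma 3.1, \cite{AH}); $\KH$ is truncating (Proposition 3.14, \cite{LT}); and $\KH$ is nil-invariant on ordinary rings (\cite{Wei89}, or Corollary 3.5, \cite{LT}). The proof that $\KH$ is truncating begins with the classical facts about non-positive K-groups. It then describes the higher groups by the plus construction, commutes this construction with geometric realization, and analyses the simplicial group $\mathrm{GL}(A[\Delta^\bullet])$.

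We show that one can stop after the non-positive K-groups. They tell us that the cofiber of $\rK(B\otimes\cdot)\to\rK(A\otimes\cdot)$ is a connective presheaf of spectra. It is also a module over nonconnective K-theory, and \emph{every connective module over K-theory has zero topological realization} (Proposition~\ref{vanish}). The reason is that the nodal cubic has a class in $\rK_{-1}$ and a loop which pair to $1$. Multiplying by the class and then integrating over the loop gives the identity map, and this factorization gains one degree of connectivity. The argument is integral, and it treats higher homology and nilpotent ideals at once.

The closest earlier idea is due to G. Corti\~nas and A. Thom (\S8.1, \cite{CT}; see also \S5.1, \cite{Cor}). They express $\KH$ of an ordinary ring $A$ as a colimit of non-positive K-groups of iterates of the loop ring $t(t-1)A[t]$, and deduce the nil-invariance of $\KH$ for such rings. We borrow this way of shifting degrees: the loop ring of $\bbC$ is the ideal of the node. What we add is that no formula for the invariant is needed. A retraction is enough, and it exists for an arbitrary module over K-theory. The passage from Theorem~\ref{nil} to Theorem~\ref{main} follows \cite{Kon} and relies on the same kind of outside results, which we state where they are used. No result of \cite{Kon} is used.

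\subsubsection*{Structure of the paper}

The second section recalls Blanc's constructions. The third proves the vanishing statement, and the fourth deduces Theorem~\ref{nil} from it. The last section contains the four cases of Theorem~\ref{main}.

\subsubsection*{Conventions}

We work with $\infty$-categories, and all colimits are homotopy colimits. Gradings are homological. Algebras and dg-categories are $\bbC$-linear, and $E(B)$ means $E(\Perf(B))$. The letter $\rK$ always denotes nonconnective K-theory. A map of connective dg-algebras is a \emph{nilpotent extension} if on $\rH_0$ it is surjective with nilpotent kernel. A functor from dg-categories to spectra is \emph{weakly localizing} if it is Morita-invariant and takes exact triples to fiber sequences.

\section{Realization and K-theories of dg-categories}

In this section we fix notation and collect what we need from \cite{Bla}.

Let $\cP$ be the category of presheaves of spectra on affine $\bbC$-schemes of finite type, with the objectwise smash product $\otimes$. Singular schemes are allowed, and this will be essential. For such a scheme $Z$, let $[Z]\in\cP$ be the suspension spectrum of the presheaf represented by $Z$, with a disjoint base point. The spectrum of maps from $[Z]$ to $F$ is $F(Z)$, and $[\pt]$ is the unit object. The functor $[Z]\otimes\cdot$ has the right adjoint $F\mapsto F^Z:=F(Z\times\cdot)$. We call $F$ \emph{$n$-connective} if $\pi_iF(Z)=0$ for all $i<n$ and all $Z$.

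The \emph{topological realization} $\rea:\cP\to\Sp$ is the colimit-preserving extension of $[Z]\mapsto\Sigma^\infty_+Z(\bbC)$. It has the following properties.

\begin{itemize}
\item[(R1)] It is exact and symmetric monoidal, because $Z\mapsto Z(\bbC)$ preserves finite products.
\item[(R2)] It takes $n$-connective presheaves to $n$-connective spectra, because such presheaves are built from cells $\Sigma^i[Z]$ with $i\ge n$.
\item[(R3)] The map $\rea[\bbA^1]\to\rea[\pt]=\bbS$ is an equivalence.
\end{itemize}

Tensor product makes the presheaf $\rK:\Spec R\mapsto \rK(R)$ a ring in $\cP$; we denote its unit by $e:[\pt]\to\rK$. For a dg-category $T$, the presheaf $\rK(T\otimes\cdot):\Spec R\mapsto\rK(T\otimes_\bbC R)$ is a $\rK$-module, functorially in $T$. By definition,
\[
\Kst(T)=\rea\rK(T\otimes\cdot),\qquad \Ktop(T)=\Kst(T)[\beta^{-1}],
\]
where $\beta$ is the Bott element of $\rea\rK\simeq ku$. This is all that the proof of Theorem~\ref{nil} requires.

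For the applications, put $\Phi(T):=\cofib(\Ch_T)$, so that $LC$ is the class on which $\Phi$ vanishes.

\begin{theo}\label{blanc} (Theorem 1.1, Proposition 4.32 and Theorem 3.18, \cite{Bla})

a) The functor $\Ktop$ is weakly localizing and commutes with filtered colimits.

b) If $Z$ is a separated $\bbC$-scheme of finite type, then $\Phi(\Perf(Z))=0$.

c) If $F\in\cP$ vanishes on smooth affine schemes, then $\rea F=0$.
\end{theo}

Since $\HP$ is weakly localizing as well \cite{Kel}, so is $\Phi$. This gives the closure properties of $LC$ listed in Theorem~\ref{main}.

\section{Topological realization of bounded below modules}

In this section we construct the class and the loop mentioned in the introduction, and use them to prove the vanishing statement.

For a two-sided ideal $I$ of a ring $R$, write $\rK_i(R,I)$ for the homotopy groups of the fiber of $\rK(R)\to\rK(R/I)$. We need the excision theorem of Milnor and Bass, in degree $-1$ only (Chapter XII, \S8, \cite{Bas}; Theorem III.4.3 and Exercise IV.10.1, \cite{Wei13}): \emph{if a ring map $R\to R'$ takes $I$ isomorphically onto an ideal $I'$ of $R'$, then $\rK_i(R,I)\to\rK_i(R',I')$ is bijective for $i\le0$.}

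Let
\[
I=t(t-1)\bbC[t],\qquad N=\bbC+I\subset\bbC[t],\qquad X=\Spec N.
\]
Thus $X$ is the affine nodal cubic, obtained from $\bbA^1$ by gluing the points $0$ and $1$.

\begin{lemm}\label{node}
There are maps $x:[X]\to\Sigma\rK$ and $\gamma:\Sigma\bbS\to\rea[X]$ such that $\rea(x)\circ\gamma\simeq\Sigma\rea(e)$.
\end{lemm}

\begin{proof}
Let $P$ be the cofiber of the map $[\pt]\oplus[\pt]\to[\bbA^1]$ given by the points $0$ and $1$. Let $Q$ be the cofiber of the map $[\pt]\to[X]$ given by the node. The gluing map $\bbA^1\to X$ induces $\nu:P\to Q$. Let $\delta$ be the boundary map followed by the first projection,
\[
\delta:P\longrightarrow\Sigma[\pt]\oplus\Sigma[\pt]\longrightarrow\Sigma[\pt].
\]
By (R3), $\rea P$ is the cofiber of the fold map $\bbS\oplus\bbS\to\bbS$, so $\rea(\delta)$ is an equivalence.

Since $\rK(\bbC[t]/I)\simeq\rK(\bbC)\oplus\rK(\bbC)$, composition with $\nu$ on homotopy classes of maps to $\Sigma\rK$ is the map
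\[
\rK_{-1}(N,I)\longrightarrow\rK_{-1}(\bbC[t],I).
\]
It is bijective by excision. Hence there is $\bar x:Q\to\Sigma\rK$ with $\bar x\circ\nu\simeq\Sigma e\circ\delta$. Setting $\bar\gamma=\rea(\nu)\circ\rea(\delta)^{-1}$, we get $\rea(\bar x)\circ\bar\gamma\simeq\Sigma\rea(e)$.

Finally, the map $X\to\pt$ splits the cofiber sequence defining $Q$, so the projection $p:[X]\to Q$ has a section $s$. Take $x=\bar x\circ p$ and $\gamma=\rea(s)\circ\bar\gamma$.
\end{proof}

\begin{prop}\label{vanish}
If a $\rK$-module $F\in\cP$ is $n$-connective for some $n\in\bbZ$, then $\rea F=0$.
\end{prop}

\begin{proof}
Consider multiplication by $x$,
\[
m:[X]\otimes F\xrightarrow{\ x\otimes\id\ }\Sigma\rK\otimes F\longrightarrow\Sigma F .
\]
Let $\varphi:F\to\Sigma F^X$ be its adjoint, so that $m\simeq\ev\circ(\id\otimes\varphi)$, where $\ev$ is the counit. By (R1) we have a homotopy commutative diagram
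\[
\xymatrix@C=3.2em{
\Sigma\bbS\otimes\rea F\ar[r]^-{\gamma\otimes\id}\ar[d]_{\id\otimes\rea\varphi}
&\rea[X]\otimes\rea F\ar[r]^-{\rea m}\ar[d]_{\id\otimes\rea\varphi}
&\Sigma\rea F\ar@{=}[d]\\
\Sigma\bbS\otimes\Sigma\rea(F^X)\ar[r]^-{\gamma\otimes\id}
&\rea[X]\otimes\Sigma\rea(F^X)\ar[r]^-{\rea\ev}
&\Sigma\rea F .
}
\]
By Lemma~\ref{node}, the top row is multiplication by the unit of $\rea\rK$, so it is the identity of $\Sigma\rea F$. It factors through the lower left corner. Desuspending, we see that
\[
\rea F\ \text{ is a retract of }\ \Sigma\rea(F^X).
\]
The presheaf $F^X=F(X\times\cdot)$ is again a $\rK$-module, and it is $n$-connective for the same $n$. We may therefore repeat the argument: for every $r\geq 1$, the spectrum $\rea F$ is a retract of $\Sigma^r\rea(F^{X^r})$. By (R2) it is $(n+r)$-connective for every $r$, so it is zero.
\end{proof}

\section{Invariance under nilpotent extensions}

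In this section we check that relative K-theory satisfies the hypothesis of Proposition~\ref{vanish}. This is classical.

\begin{lemm}\label{low}
A nilpotent extension $B\to A$ induces isomorphisms $\rK_i(B)\to\rK_i(A)$ for $i\le0$.
\end{lemm}

\begin{proof}
For a connective ring spectrum $S$ and $i\le0$, the map $\rK_i(S)\to\rK_i(\pi_0S)$ is an isomorphism (Theorem 9.53, \cite{BGT}). So we may assume that $B$ and $A$ are ordinary rings. Finitely generated projective modules lift modulo a nilpotent ideal, uniquely up to isomorphism, which settles $i=0$. Adjoining $z$, $z^{-1}$ or both preserves nilpotent extensions. The cases $i<0$ thus follow by descending induction from Bass's formula
\[
\rK_{i-1}(S)=\coker\big(\rK_i(S[z])\oplus\rK_i(S[z^{-1}])\to\rK_i(S[z,z^{-1}])\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nil}]
Let $F$ be the cofiber of the map of $\rK$-modules $\rK(B\otimes\cdot)\to\rK(A\otimes\cdot)$. For every commutative algebra $R$ we have $\rH_0(B\otimes R)=\rH_0(B)\otimes R$, and likewise for $A$, so $B\otimes R\to A\otimes R$ is a nilpotent extension. By Lemma~\ref{low}, $F$ is $1$-connective. By Proposition~\ref{vanish},
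\[
\cofib\big(\Kst(B)\to\Kst(A)\big)\simeq\rea F=0.\qedhere
\]
\end{proof}

\begin{remar}
Only (R1)--(R3) were used. The functor $F\mapsto|F(\Delta^\bullet_\bbC)|$, formed with the algebraic simplices, has these properties too. So the same argument proves that $\KH(B)\to\KH(A)$ is an equivalence.
\end{remar}

\begin{coro}\label{phinil}
A nilpotent extension $B\to A$ induces an equivalence $\Phi(B)\to\Phi(A)$. In particular, $\Phi(B)\simeq\Phi(\rH_0B)$ for every connective $B$.
\end{coro}

\begin{proof}
Inverting $\beta$ in Theorem~\ref{nil} gives $\Ktop(B)\simeq\Ktop(A)$. In characteristic zero, a nilpotent extension of connective dg-algebras also induces an equivalence on $\HP$, by Goodwillie's theorem (Theorems II.5.1 and IV.2.1, \cite{Goo}).
\end{proof}

\section{Applications to the lattice conjecture}

\subsection{Connective dg-algebras}

\begin{proof}[Proof of Theorem~\ref{main}, a) and b)]
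In case b), there is a nilpotent extension $B\to R$ with $R$ commutative of finite type. Then $\Phi(B)\simeq\Phi(R)=0$ by Corollary~\ref{phinil} and Theorem~\ref{blanc} b).

In case a), the algebra $\rH_0B$ is finite-dimensional, so its radical $J$ is nilpotent and $\Phi(B)\simeq\Phi(\rH_0B/J)$. By Wedderburn's theorem, $\rH_0B/J$ is Morita-equivalent to a finite product of copies of $\bbC$, to which b) applies.
\end{proof}

\subsection{Derived schemes}

We use Zariski descent (Proposition A.15, \cite{CMNN}): if a quasi-compact quasi-separated derived scheme is the union of quasi-compact opens $U$ and $V$, then a weakly localizing invariant takes the corresponding square of categories of perfect complexes to a cartesian square.

\begin{proof}[Proof of Theorem~\ref{main}, d)]
We use induction on the number $r$ of affine opens needed to cover $\fX$. The affine case is contained in b). Otherwise write $\fX=U\cup V$, where $U$ is affine and $V$ is a union of $r-1$ affines. By separatedness, $U\cap V$ is also a union of $r-1$ affines. So $\Phi$ vanishes on $U$, $V$ and $U\cap V$, and by descent it vanishes on $\fX$.
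\end{proof}

\subsection{Group algebras}\label{groups}

Let $G$ be a group. The linearized action groupoid of the $G$-set $G/H$ is functorial in $G/H$ and Morita-equivalent to $\bbC[H]$. Hence a Morita-invariant functor $E$ has an assembly map
\[
\alpha_E:\colim_{G/H,\ H\text{ finite}}E(\bbC[H])\longrightarrow E(\bbC[G]),
\]
where the colimit is over the category of orbits with finite stabilizers. The two conditions in Theorem~\ref{main} c) are as follows.

\begin{itemize}
\item[(FJ)] For every smooth commutative $\bbC$-algebra $R$, the map $\alpha_{\rK(\cdot\otimes R)}$ is a rational equivalence.
\item[(B)] The map $\alpha_{\HP}$ is an equivalence.
\end{itemize}

\begin{prop}\label{group}
If $G$ satisfies (FJ) and (B), then $\Phi(\bbC[G])=0$.
\end{prop}

\begin{proof}
As $R$ varies, the rationalized cofibers of $\alpha_{\rK(\cdot\otimes R)}$ form a presheaf which vanishes on smooth schemes. Its realization is zero by Theorem~\ref{blanc} c). Realization, inverting $\beta$ and tensoring with $\bbC$ all commute with colimits, so $\alpha_{\Ktop\otimes\bbC}$ is an equivalence. Together with (B), this shows that $\alpha_\Phi$ is an equivalence. Its source is zero by Theorem~\ref{main} a).
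\end{proof}

To verify (B), we relate it to the form of Burghelea's conjecture that is proved in the literature. Let $C_g$ be the centralizer of $g\in G$. That form says that, for every $g$ of infinite order and every $n$,
\begin{equation}\label{bur}
\varprojlim_i\ \rH_{n+2i}(C_g/\langle g\rangle;\bbC)=0,
\end{equation}
where the limit is taken along the Gysin maps.

\begin{lemm}\label{B}
If $G$ has finite rational homological dimension $d$ and satisfies \eqref{bur}, then it satisfies (B).
\end{lemm}

\begin{proof}
By \cite{Bur}, the Hochschild complex of a linearized groupoid, with its circle action, is the chain complex of the free loop space of its classifying space. Splitting the conjugacy classes of $G$ according to whether their order is finite or infinite, we get $\HH(\bbC[G])=V_\fin\oplus V_\infty$, where
\[
\HH_n(\bbC[G])=\bigoplus_{[g]}\rH_n(C_g;\bbC),\qquad
\rH_n\big((V_\infty)_{hS^1}\big)=\bigoplus_{[g]\text{ of infinite order}}\rH_n(C_g/\langle g\rangle;\bbC).
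\]
In particular, both summands have homology only in degrees $0,\dots,d$.

For a $G$-set $S$, the free loop space of $S_{hG}$ is $\coprod_{[g]}(S^g)_{hC_g}$. The colimit of the sets $(G/H)^g$ over orbits with finite stabilizers is the fixed point space $(\underline{E}G)^g$ of the classifying space for proper actions. It is contractible if $g$ has finite order, and empty otherwise. So $\alpha_{\HH}$ is the inclusion of $V_\fin$ (cf. \cite{LR06}).

For finite $H$, the complex $\HH(\bbC[H])$ has homology only in degree $0$. Its circle action is therefore trivial and $\HP(\bbC[H])\simeq\HH(\bbC[H])\otimes\bbC[u^{\pm1}]$, naturally in $G/H$. Thus the source of $\alpha_{\HP}$ is $V_\fin\otimes\bbC[u^{\pm1}]$. As $V_\fin$ is bounded and has trivial action, this is the Tate construction $(V_\fin)^{tS^1}$. Hence the cofiber of $\alpha_{\HP}$ is $(V_\infty)^{tS^1}$.

This cofiber is $2$-periodic. Since $(V_\infty)^{hS^1}$ has no homology above degree $d$, the norm sequence gives $\rH_{n+2}((V_\infty)^{tS^1})\cong\rH_n((V_\infty)_{hS^1})$ for $n\ge d$. In the same range, the Gysin maps $\rH_{n+2}(C_g/\langle g\rangle;\bbC)\to\rH_n(C_g/\langle g\rangle;\bbC)$ are bijective by the Gysin sequence. So these groups vanish by \eqref{bur}, and the cofiber is zero.
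\end{proof}

\begin{remar}
Condition \eqref{bur} alone would not suffice. It holds for $G=\bigoplus_{\mathbb N}\bbZ$, where all the Gysin maps are zero, and so does (FJ). But $\Ktop_0(\bbC[G])\otimes\bbC$ has countable dimension by Theorem~\ref{blanc}, while $\HP_0(\bbC[G])$ contains $\prod_i\rH_{2i}(G;\bbC)$, which has uncountable dimension.
\end{remar}

\subsection{Local systems}

For a pointed connected locally contractible space $M$, we take $\Loc(M,\bbC)=\Perf(C_*(\Omega M;\bbC))$, as in \cite{Kon}.

\begin{proof}[Proof of Theorem~\ref{main}, c)]
The dg-algebra $C_*(\Omega M;\bbC)$ is connective, and its $\rH_0$ is $\bbC[\pi_1M]$. So $\Phi(\Loc(M,\bbC))\simeq\Phi(\bbC[\pi_1M])=0$ by Corollary~\ref{phinil} and Proposition~\ref{group}.
\end{proof}

It remains to name groups to which this applies. As usual, Coxeter and Artin groups are finitely generated.

\begin{theo}\label{locsys}
The lattice conjecture holds for $\Loc(M,\bbC)$ if $\pi_1M$ is a hyperbolic group, a finite-dimensional CAT(0) group, the mapping class group of a compact orientable surface with punctures, a compact $3$-manifold group, a Coxeter group, a right-angled Artin group, or a solvable group of finite Hirsch length. It also holds if $\pi_1M$ is a systolic group satisfying (FJ).
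\end{theo}

\begin{proof}
Coxeter groups and right-angled Artin groups are finite-dimensional CAT(0) groups (see \cite{Dav}), so they need no separate treatment.

All the listed groups, systolic ones included, have finite rational homological dimension and satisfy \eqref{bur}; see Theorems A and B and Section 4 of \cite{EM}. For CAT(0) groups, \cite{EM} assumes finite rational homological dimension, and this follows from the existence of a finite-dimensional model of $\underline{E}G$ (Theorem 1.1, \cite{Lue}). By Lemma~\ref{B}, all these groups satisfy (B).

The K-theoretic Farrell-Jones conjecture says that the assembly map for the family of virtually cyclic subgroups is an equivalence. It holds with arbitrary coefficient rings for hyperbolic groups \cite{BLR}, finite-dimensional CAT(0) groups \cite{Weg12}, mapping class groups \cite{BB}, $3$-manifold groups \cite{BFL} and solvable groups \cite{Weg15}. For a regular coefficient ring containing $\bbQ$, one may replace virtually cyclic subgroups by finite ones (Proposition 2.14, \cite{LR05}). This gives (FJ), and Theorem~\ref{main} c) applies.
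\end{proof}

\begin{remar}
For a systolic group $G$, some assertion of Farrell-Jones type cannot be avoided. Since $G$ satisfies (B), the composite $\Ch_{\bbC[G]}\circ\alpha_{\Ktop\otimes\bbC}$ is an equivalence by Theorem~\ref{main} a). Thus $\Ch_{\bbC[G]}$ is split surjective unconditionally, and it is an equivalence if and only if $\alpha_{\Ktop\otimes\bbC}$ is.
\end{remar}

\end{document}
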